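\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Spherical minimizers via the maximum principle]{Spherical minimizers for an aggregation model\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	Frank and Matzke proved that, in a sharp range of exponents, an attractive--repulsive power-law energy is minimized by the uniform distribution on a sphere. We give a short and self-contained proof of their theorem in the full range. The analysis of hypergeometric functions is replaced by a pointwise inequality between two iterated Laplacians of the kernel and a maximum principle argument.
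\end{abstract}

\maketitle

\section{Introduction and main result}

Particles that repel each other when they are close and attract each other when they are far apart tend to settle into patterns. A standard model for this behavior asks for the probability measure of least energy when both forces are powers of the distance. Frank and Matzke \cite{FrMa} identified a range of powers in which the optimal pattern is a spherical shell. The purpose of this paper is to give an elementary proof of their result.

We begin by describing the model. Let $d\geq 2$ and let $P(\R^d)$ be the set of Borel probability measures on $\R^d$. We write $k_\gamma(z):=\gamma^{-1}|z|^\gamma$ for $\gamma\neq 0$ and $k_0(z):=\ln|z|$. Given $-d<\beta<\alpha$, we put $W:=k_\alpha-k_\beta$ and
$$
\mathcal E_{\alpha,\beta}[\mu] := \frac12 \iint_{\R^d\times\R^d} W(x-y)\,d\mu(x)\,d\mu(y) \,,
\qquad
E_{\alpha,\beta} := \inf_{\mu\in P(\R^d)} \mathcal E_{\alpha,\beta}[\mu] \,.
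$$
Since $W$ is bounded from below, the energy is well defined in $(-\infty,+\infty]$. For $\alpha\geq 2$, the critical exponent is
$$
\beta_*(\alpha) := \frac{-10+3\alpha+7d-\alpha d-d^2}{d+\alpha-3} = 3-d+\frac{d-1}{d+\alpha-3} \,,
$$
and for $\beta_*(\alpha)\leq\beta<\alpha$ the optimal radius will be
\begin{equation}\label{eq:defr}
	R_{\alpha,\beta} := \frac12 \left( \frac{\Gamma(\frac{d+\beta-1}{2})\, \Gamma(\frac{2d+\alpha-2}{2})}{\Gamma(\frac{d+\alpha-1}{2})\, \Gamma(\frac{2d+\beta-2}{2})} \right)^\frac{1}{\alpha-\beta}.
\end{equation}
We denote by $B_R(x)$ the open ball with center $x$ and radius $R$, and by $\sigma_R$ the uniform probability measure on $\partial B_R(0)$.

The following is the main result of \cite{FrMa}.

\begin{theorem}[Frank--Matzke]\label{main}
	Assume that $d\geq 2$, $2\leq\alpha\leq 4$, $\beta_*(\alpha)\leq\beta\leq 2$ and $\beta<\alpha$. Then every translate of $\sigma_{R_{\alpha,\beta}}$ minimizes $\mathcal E_{\alpha,\beta}$, and if $(\alpha,\beta)\neq(4,2)$ there are no other minimizers. Moreover, for $\beta\neq 0$,
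	\begin{equation}\label{eq:energy}
		E_{\alpha,\beta} = - \pi^{-\frac12} \, 2^{d+\alpha-3}\, \frac{\Gamma(\frac d2)\,\Gamma(\frac{d+\alpha-1}{2})}{\Gamma(\frac{2d+\alpha-2}{2})} \left( \frac1\beta - \frac1\alpha \right) R_{\alpha,\beta}^\alpha \,,
	\end{equation}
	while for $\beta=0$,
	\begin{equation}\label{eq:energylog}
		E_{\alpha,0} = \frac1{2\alpha}\left( 1 - \ln \frac{\Gamma(\frac{d-1}2)\,\Gamma(\frac{2d+\alpha-2}{2})}{\Gamma(d-1)\,\Gamma(\frac{d+\alpha-1}{2})} \right) + \frac14 \left( \frac{\Gamma'(d-1)}{\Gamma(d-1)} - \frac{\Gamma'(\frac{d-1}{2})}{\Gamma(\frac{d-1}{2})} \right).
	\end{equation}
\end{theorem}

The range of $\beta$ cannot be enlarged: the shell is unstable for $\beta<\beta_*(\alpha)$ \cite{BaCaLaRa}, and minimizers have finite support for $\beta>2$ \cite{CaFiPa}.

\begin{remarks}
	We compare our argument with earlier work and indicate what is borrowed.\\
	(a) We keep the overall scheme of \cite{FrMa}. The energy is convex, so it suffices to show that the potential $\Phi=W*\sigma_R$, with $R=R_{\alpha,\beta}$, is smallest on the sphere. The difficulty lies in this last point. In \cite{FrMa}, $\Phi$ is expressed through hypergeometric functions and shown to be convex in $|x|^2$. This requires a positivity lemma for these functions, a lemma on the zeros of a difference of two of them, several cases depending on $d$, $\alpha$ and $\beta$, and a limiting argument for $\beta=0$.\\
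	(b) We never compute $\Phi$ away from the sphere, and we neither need nor recover its convexity in $|x|^2$. Instead, we use two properties of the kernel: $\Delta W$ is radially nondecreasing, and $\Delta W-\tau\Delta^2W$ is subharmonic away from the origin for some $\tau\geq 0$. The first one controls $\Phi$ outside the sphere and the second one controls it inside. The second property and its use in Section \ref{sec:completion} are, to our knowledge, the new ingredients. The case $\beta=0$ is covered by the same argument.\\
	(c) Closest in spirit are two earlier works. Carrillo and Shu \cite{CaSh} use the sign of $\Delta^2W$ to determine the support of minimizers, and they discuss the case $(\alpha,\beta)=(2,4-d)$. Davies, Lim and McCann \cite{DaLiMC} settled the case $\beta=2$ by showing that the third radial derivative of the potential is positive. In the delicate part $\beta<4-d$ of the range in Theorem \ref{main}, the function $\Delta^2W$ changes sign, and this is what leads us to $\Delta^3W$.\\
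	(d) The radius $R_{\alpha,\beta}$ and the threshold $\beta_*(\alpha)$ come from the stability analysis of Balagu\'e, Carrillo, Laurent and Raoul \cite{BaCaLaRa}. Equivalent forms of Lemma \ref{sphere} appear there and in \cite{FrMa}.\\
	(e) The convexity of the energy for $2\leq\alpha\leq4$ is due to Lopes \cite{Lo}; for measures, see \cite{CaDeDoFrHo,DaLiMC}. The proof that we include is the classical one by superposition of Gaussians, which goes back to Schoenberg \cite{Sc} and Micchelli \cite{Mi}; see also Mattner \cite{Ma}.
\end{remarks}

For the origin of the model and further references we refer to \cite{BaCaLaRa,FrMa}. The latter paper also reproves the previously known description of the minimizers for $\alpha=2$ and $\beta<4-d$, which are not shells and which we do not consider. More recent work concerns other explicit minimizers \cite{Sh1}, uniqueness beyond the range $2\leq\alpha\leq4$ \cite{Sh2}, and spherical minimizers in an external field \cite{ChMaSaVuWo}.

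%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background: Some facts about the kernel}

In the rest of the paper $d$, $\alpha$ and $\beta$ are as in Theorem \ref{main}. We use the assumption $\beta\geq\beta_*(\alpha)$ in the form
\begin{equation}\label{eq:cond}
	\beta>3-d
	\qquad\text{and}\qquad
	(d+\alpha-3)(d+\beta-3)\geq d-1 \,.
\end{equation}
For every $\gamma\in\R$, including $\gamma=0$, we have in $\R^d\setminus\{0\}$
\begin{equation}\label{eq:derivatives}
	\begin{gathered}
		\nabla k_\gamma = |z|^{\gamma-2}z \,,\qquad
		\Delta k_\gamma = (d+\gamma-2)\,|z|^{\gamma-2} \,,\\
		\Delta |z|^\gamma = \gamma(d+\gamma-2)\,|z|^{\gamma-2} \,.
	\end{gathered}
\end{equation}
Part (b) of the following lemma is the key to our proof.

\begin{lemma}\label{kernel}
	\begin{itemize}
		\item[(a)] $\Delta W(z)$ is a nondecreasing function of $|z|>0$.
		\item[(b)] There is a $\tau\geq 0$ such that $\Delta^2W-\tau\Delta^3W\geq 0$ in $\R^d\setminus\{0\}$.
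	\end{itemize}
\end{lemma}

\begin{proof}
	We have $\Delta W=(d+\alpha-2)|z|^{\alpha-2}-(d+\beta-2)|z|^{\beta-2}$, so (a) follows from $2-d<\beta\leq 2\leq\alpha$. Next, $\Delta^2W = A|z|^{\alpha-4}-B|z|^{\beta-4}$ with
	\begin{align*}
		A & := (\alpha-2)(d+\alpha-2)(d+\alpha-4)\geq 0 \,,\\
		B & := (\beta-2)(d+\beta-2)(d+\beta-4) \,.
	\end{align*}
	If $\beta\geq 4-d$, then $B\leq 0$ and (b) holds with $\tau=0$.

	Let $\beta<4-d$. Then $B>0$. Also $A>0$, because \eqref{eq:cond} forces $\alpha>2$. Hence there is a $\rho>0$ such that $\Delta^2W$ is negative for $|z|<\rho$ and positive for $|z|>\rho$. The numbers $a:=(\alpha-4)(d+\alpha-6)$ and $b:=(\beta-4)(d+\beta-6)$ satisfy
	$$
	b>0 \qquad\text{and}\qquad b-a=(\alpha-\beta)(10-d-\alpha-\beta)>0 \,.
	$$
	Therefore
	$$
	\Delta^3W = aA|z|^{\alpha-6}-bB|z|^{\beta-6} \leq b\,|z|^{-2}\Delta^2W \leq b\,\rho^{-2}\Delta^2W \,,
	$$
	where the last inequality holds since $\Delta^2W$ and $\rho^{-2}-|z|^{-2}$ have the same sign. This is (b) with $\tau=\rho^2/b$.
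\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The potential on the sphere}

We set $R:=R_{\alpha,\beta}$ and
$$
\Phi(x) := \int W(x-y)\,d\sigma_R(y) \,.
$$
Fix a unit vector $e$. For a radial function $u$ on $\R^d$ we write $u(r):=u(re)$, and $u'$ denotes the derivative with respect to $r$. In this section we compute $\Phi'$ and $\Delta\Phi$ at the single radius $r=R$.

Under $d\sigma_1(\omega)$, the variable $t=\frac14|e-\omega|^2=\frac12(1-e\cdot\omega)$ has a density proportional to $(t(1-t))^{(d-3)/2}$ on $(0,1)$. Thus Euler's beta integral gives, for $\gamma>1-d$,
\begin{equation}\label{eq:moments}
	m_\gamma := \int_{\Sph^{d-1}} |e-\omega|^\gamma\,d\sigma_1(\omega)
	= 2^\gamma\, \frac{\Gamma(d-1)\,\Gamma(\frac{d+\gamma-1}{2})}{\Gamma(\frac{d-1}2)\,\Gamma(\frac{2d+\gamma-2}{2})} \,.
\end{equation}
In particular, the definition \eqref{eq:defr} says precisely that
\begin{equation}\label{eq:balance}
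	R^\alpha m_\alpha = R^\beta m_\beta \,.
\end{equation}

\begin{lemma}\label{sphere}
	The function $\Phi$ belongs to $C^2(\R^d)$, and its derivatives of order at most two can be taken under the integral sign. Moreover,
	$$
	\Phi'(R)=0 \qquad\text{and}\qquad \Delta\Phi(R)\geq 0 \,.
	$$
\end{lemma}

\begin{proof}
	Since $\sigma_R(B_\delta(x))\leq C\delta^{d-1}$ and $\beta>3-d$, a dyadic decomposition yields
	\begin{equation}\label{eq:uniform}
		\sup_{x\in\R^d} \int_{B_\delta(x)} |x-y|^{\beta-2}\,d\sigma_R(y) \leq C\delta^{d+\beta-3} \to 0
		\qquad\text{as}\ \delta\to 0 \,.
	\end{equation}
	Let $W_\epsilon$, $0<\epsilon\leq 1$, be the smooth kernel obtained from $W$ by replacing $|z|$ with $(|z|^2+\epsilon^2)^{1/2}$. On bounded sets, $W_\epsilon$ and its first two derivatives are bounded by $C|z|^{\beta-2}$, uniformly in $\epsilon$. As $\epsilon\to0$ they converge to those of $W$, locally uniformly in $\R^d\setminus\{0\}$. By \eqref{eq:uniform}, their convolutions with $\sigma_R$ converge locally uniformly in $\R^d$. This proves the first assertion.

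	By \eqref{eq:derivatives}, $e\cdot\nabla k_\gamma(Re-R\omega)=\frac12R^{\gamma-1}|e-\omega|^\gamma$ for $\omega\in\Sph^{d-1}\setminus\{e\}$. Hence, by \eqref{eq:balance},
	$$
	\Phi'(R)=\frac{R^\alpha m_\alpha-R^\beta m_\beta}{2R}=0 \,.
	$$
	Next, if $p:=d+\gamma-3>0$, then \eqref{eq:moments} gives $m_{\gamma-2}=\frac{p+d-1}{4p}\,m_\gamma$, and so
	$$
	\int \Delta k_\gamma(Re-y)\,d\sigma_R(y) = (p+1)R^{\gamma-2}m_{\gamma-2} = \frac{R^\gamma m_\gamma}{4R^2}\left( p+d+\frac{d-1}{p} \right).
	$$
	We subtract these identities for $\gamma=\alpha$ and $\gamma=\beta$ and use \eqref{eq:balance} to find
	$$
	\Delta\Phi(R) = \frac{R^\alpha m_\alpha}{4R^2}\,(\alpha-\beta) \left( 1-\frac{d-1}{(d+\alpha-3)(d+\beta-3)} \right).
	$$
	This is nonnegative by \eqref{eq:cond}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Convexity}

The convexity of the energy on measures with a given center of mass is expressed by the following known lemma.

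\begin{lemma}\label{convex}
	Let $\gamma\leq 4$ and let $\nu$ be a finite signed Borel measure on $\R^d$ with
	$$
	\int |x|^{\max\{2,\gamma\}}\,d|\nu|<\infty \,,\qquad \int d\nu=0 \,,\qquad \int x\,d\nu=0 \,.
	$$
	Assume that $k_\gamma(x-y)$ is integrable with respect to $|\nu|\otimes|\nu|$. Then
	$$
	Q_\gamma[\nu] := \iint k_\gamma(x-y)\,d\nu(x)\,d\nu(y)
	\quad
	\begin{cases}
		\leq 0 & \text{if}\ \gamma\leq 2 \,,\\
		\geq 0 & \text{if}\ 2\leq\gamma\leq 4 \,.
	\end{cases}
	$$
	The inequality is strict if $\nu\neq0$ and $\gamma\notin\{2,4\}$.
\end{lemma}

\begin{proof}
	Expanding $|x-y|^2=|x|^2-2x\cdot y+|y|^2$ and its square, we find
	$$
	Q_2[\nu]=0 \,,\qquad
	Q_4[\nu]=\frac12\left(\int|x|^2\,d\nu\right)^2+\sum_{i,j=1}^d\left(\int x_ix_j\,d\nu\right)^2\geq 0 \,.
	$$
	Now let $\gamma<4$, $\gamma\neq 2$, and write $k_\gamma(z)=\kappa(|z|^2)$. Then, also for $\gamma=0$,
	$$
	\kappa''(s)=\frac{\gamma-2}{4}\,s^{\frac\gamma2-2}=c_\gamma\int_0^\infty e^{-ts}\,t^{1-\frac\gamma2}\,dt \,,
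	\qquad c_\gamma:=\frac{\gamma-2}{4\,\Gamma(2-\frac\gamma2)} \,.
	$$
	Integrating twice from $s=1$, we obtain for $s>0$, and by monotone convergence also for $s=0$,
	$$
	\kappa(s)-\kappa(1)-\kappa'(1)(s-1) = c_\gamma\int_0^\infty \left( e^{-ts}-e^{-t}+te^{-t}(s-1) \right) t^{-1-\frac\gamma2}\,dt \,.
	$$
	We put $s=|x-y|^2$ and integrate against $\nu\otimes\nu$. Fubini's theorem applies, because the integrand on the right is nonnegative and the left side is integrable with respect to $|\nu|\otimes|\nu|$. Since $\int d\nu=0$ and $Q_2[\nu]=0$, the terms that are affine in $s$ drop out, and
	$$
	Q_\gamma[\nu]=c_\gamma\int_0^\infty \left( \iint e^{-t|x-y|^2}\,d\nu(x)\,d\nu(y) \right) t^{-1-\frac\gamma2}\,dt \,.
	$$
	With $\hat\nu(\xi):=\int e^{-i\xi\cdot x}\,d\nu(x)$, the inner integral is $(4\pi t)^{-d/2}\int e^{-|\xi|^2/(4t)}|\hat\nu(\xi)|^2\,d\xi$, which is positive unless $\nu=0$. As $c_\gamma$ has the sign of $\gamma-2$, the lemma follows.
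\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}}

We deduce the theorem from the inequality
\begin{equation}\label{eq:goal}
	\Phi(x)\geq\Phi(R) \qquad\text{for all}\ x\in\R^d \,,
\end{equation}
which is proved in Proposition \ref{monotone} in the next section.

\begin{proof}[Proof of Theorem \ref{main}]
	\emph{Step 1.} We show minimality and uniqueness. Note that $\mathcal E_{\alpha,\beta}[\sigma_R]=\frac12\Phi(R)$ is finite, and let $\mu\in P(\R^d)$ be any measure of finite energy. Since $|k_\alpha|+|k_\beta|\leq C(1+|W|)$, both $k_\alpha(x-y)$ and $k_\beta(x-y)$ are integrable with respect to $\mu\otimes\mu$. In particular $\int|x|^\alpha\,d\mu<\infty$, and after a translation we may assume that $\int x\,d\mu=0$. By \eqref{eq:uniform}, we also have $\int|k_\gamma(x-y)|\,d\sigma_R(y)\leq C(1+|x|^\alpha)$ for $\gamma\in\{\alpha,\beta\}$. Thus $\nu:=\mu-\sigma_R$ satisfies the assumptions of Lemma \ref{convex} for both exponents, and we may expand
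	$$
	\mathcal E_{\alpha,\beta}[\mu]-\mathcal E_{\alpha,\beta}[\sigma_R]
	= \int \big(\Phi(x)-\Phi(R)\big)\,d\mu(x) + \frac12\,Q_\alpha[\nu] + \frac12\,\big(-Q_\beta[\nu]\big) \,.
	$$
	All three terms on the right are nonnegative, by \eqref{eq:goal} and Lemma \ref{convex}. So $\sigma_R$ and its translates are minimizers. If $(\alpha,\beta)\neq(4,2)$, then $\beta<2$ or $2<\alpha<4$, and one of the last two terms is positive unless $\mu=\sigma_R$.

	\medskip

	\emph{Step 2.} We evaluate $E_{\alpha,\beta}=\frac12\Phi(R)$. For $\beta\neq 0$, \eqref{eq:balance} gives
	$$
	\Phi(R)=\frac{R^\alpha m_\alpha}{\alpha}-\frac{R^\beta m_\beta}{\beta}=-\left(\frac1\beta-\frac1\alpha\right)m_\alpha R^\alpha \,.
	$$
	This is \eqref{eq:energy}, by \eqref{eq:moments} and the duplication formula $\Gamma(d-1)=2^{d-2}\pi^{-1/2}\,\Gamma(\frac{d-1}2)\,\Gamma(\frac d2)$. For $\beta=0$, \eqref{eq:balance} reads $R^\alpha m_\alpha=1$, so
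	$$
	\Phi(R)=\frac1\alpha-\ln R-\int\ln|e-\omega|\,d\sigma_1(\omega)
	=\frac{1+\ln m_\alpha}{\alpha}-\frac{d m_\gamma}{d\gamma}\Big|_{\gamma=0} \,.
	$$
	Inserting \eqref{eq:moments}, we obtain \eqref{eq:energylog}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Completion of the proof of Theorem \ref{main}}\label{sec:completion}

It remains to prove \eqref{eq:goal}. We will use that a radial $C^2$ function $u$ in a ball centered at the origin satisfies
\begin{equation}\label{eq:radial}
	r^{d-1}u'(r)=\int_0^r \Delta u(s)\,s^{d-1}\,ds \,.
\end{equation}

\begin{proposition}\label{monotone}
	We have $\Phi'\leq 0$ on $(0,R)$ and $\Phi'\geq 0$ on $(R,\infty)$. In particular, \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
	Let $g:=\Delta\Phi=(\Delta W)*\sigma_R$. By Lemma \ref{sphere} and \eqref{eq:radial}, $g$ is continuous, $g(R)\geq 0$, and
	\begin{equation}\label{eq:flux}
		r^{d-1}\Phi'(r)=\int_0^r g(s)\,s^{d-1}\,ds=\int_R^r g(s)\,s^{d-1}\,ds
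		\qquad\text{for all}\ r>0 \,.
	\end{equation}

	\medskip

	\emph{Step 1. Outside the sphere.} For $|y|=R$, the distance $|re-y|$ increases with $r\geq R$. By Lemma \ref{kernel}(a), $g(r)\geq g(R)\geq 0$ for $r\geq R$. So $\Phi'\geq0$ on $(R,\infty)$ by \eqref{eq:flux}.

	\medskip

	\emph{Step 2. Inside the sphere.} In $B_R(0)$ the function $g$ is smooth. With $\tau$ from Lemma \ref{kernel}(b), the function $v:=g-\tau\Delta g$ satisfies there
	$$
	\Delta v=(\Delta^2W-\tau\Delta^3W)*\sigma_R\geq 0 \,.
	$$
	By \eqref{eq:radial}, $v$ is nondecreasing on $[0,R)$.

	Suppose that $\Phi'(r)>0$ for some $r\in(0,R)$. By \eqref{eq:flux}, $g$ is positive at some point $r_0\in(0,r)$ and negative at some point of $(r,R)$. Let $r_2$ be a point where $g$ attains its minimum over $[r_0,R]$. Then $g(r_2)<0$, and since $g(r_0)>0$ and $g(R)\geq0$, we have $r_0<r_2<R$. Let $r_1$ be a point where $g$ attains its maximum over $[0,r_2]$. Then $g(r_1)\geq g(r_0)>0$, so $r_1<r_2$.

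	As a function on $\R^d$, $g$ has a local maximum at $r_1e$ (also if $r_1=0$) and a local minimum at $r_2e$. Hence $\Delta g(r_1)\leq 0\leq\Delta g(r_2)$, and
	$$
	v(r_1)\geq g(r_1)>0>g(r_2)\geq v(r_2) \,.
	$$
	This contradicts the monotonicity of $v$, and the proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
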